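\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\DeclareMathOperator{\tr}{tr}

\title[A short proof of the Horn recursion]{A short proof of the Horn
recursion for\\ Schur $P$- and $Q$- functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Purbhoo and Sottile characterized the non-zero structure constants of Schur
$P$- and $Q$- functions by each of two systems of inequalities, indexed by
non-zero Littlewood-Richardson numbers. We give one short proof for both
systems. When a structure constant vanishes, a certain system of linear
equations has a solution which is a symmetric or anti-symmetric matrix of
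polynomials. Differentiating the equations once shows that the column space of
this matrix gives a violated inequality. The same argument shows that
inequalities indexed by Littlewood-Richardson numbers equal to one suffice for
the $Q$-functions.
\end{abstract}

\maketitle

\section*{Introduction}

Schur's $P$- and $Q$- functions describe the projective characters of the
symmetric groups and the Schubert classes of the orthogonal and Lagrangian
Grassmannians~\cite{Mac,Pr91}. Up to powers of two, their structure constants
count shifted tableaux~\cite{St89}. Such a count does not readily answer the
question:
\[
   \mbox{Which $Q_\lambda$ occur in the product $Q_\mu Q_\nu$?}
\]

For ordinary Schur functions, the answer is Horn's recursive system of
inequalities, by theorems of Klyachko~\cite{Kly98} and of Knutson and
Tao~\cite{KT99}. Belkale~\cite{Be06} reproved this by studying tangent spaces
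to Schubert varieties; see~\cite{BVW17} for an exposition. For $P$- and $Q$-
functions, Purbhoo and Sottile announced two answers in~\cite{PS06} and proved
them in~\cite{PS08}, as cases of a recursion for all cominuscule flag
varieties. Theirs is the only earlier proof that we know. It studies the orbit
of a Levi subgroup through a general point of an intersection of tangent
spaces, lifts the Schubert varieties to a larger flag variety, and relies on an
appendix of results about root systems.

We prove the main theorem of~\cite{PS06} by a calculation with matrices. The
vanishing of a structure constant means that three spaces of matrices fail to
span, however they are translated. There is then a non-zero matrix $\varphi$
orthogonal to all three, which depends polynomially on the translations. We
move one space, keep the other two fixed, and differentiate. This shows that
the three spaces are independent modulo the matrices which annihilate $\varphi$
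(Lemma~\ref{L:key}), and comparing dimensions gives a violated inequality. Any
non-zero $\varphi$ will do. There is no induction, and no analysis of Levi
orbits, lifted Schubert varieties, or root systems.

Several ideas here are borrowed. The passage to tangent spaces
(Proposition~\ref{P:criterion}) is Belkale's method, found for general flag
varieties in~\cite{BK06,Pu06,PS08}. Our proof of necessity is that
of~\cite{PS08} in matrix form. Reading an inequality from the kernel or image
of a solution is common to~\cite{Be06,PS08} and to Schofield's earlier work on
quivers~\cite{Sc92} (see also~\cite{BaVW}). Our contribution is the direct
proof of sufficiency by differentiation, a device familiar from Terracini's
lemma. Beyond basic facts about Grassmannians, we quote only Kleiman's
transversality theorem and Pragacz's identification of $P$- and $Q$- functions
with Schubert classes.

Section~\ref{S:statement} states the theorem, Section~\ref{S:matrices} contains
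the linear algebra, and Section~\ref{S:geometry} relates it to the structure
constants. We prove the theorem in Section~\ref{S:proof}, and close with a
refinement.

\section{Schur $P$- and $Q$- functions}\label{S:statement}

Our reference for symmetric functions is~\cite{Mac}. For partitions
$\alpha,\beta,\gamma$ in the rectangle $r\times(N-r)$, let
$a_{\alpha,\beta,\gamma}$ be the coefficient of the Schur function
$S_{r\times(N-r)}$ in $S_\alpha S_\beta S_\gamma$. The triple is
\emph{feasible} if $a_{\alpha,\beta,\gamma}\neq0$. Set
\[
   I_N(\alpha)\ :=\ \{N-r+k-\alpha_k \mid k=1,\dotsc,r\}\,.
\]

Let $\Delta_n$ be the staircase $(n,n{-}1,\dotsc,1)$. A triple of strict
partitions $\lambda,\mu,\nu\subset\Delta_n$ is \emph{feasible} if
$Q_{\Delta_n}$ occurs in $Q_\lambda Q_\mu Q_\nu$. As $Q_\lambda$ is a power of
two times $P_\lambda$, the $P$-functions define the same notion. Comparing
degrees, a feasible triple satisfies
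\begin{equation}\label{E:homog}
   |\lambda|+|\mu|+|\nu|\ =\ \binom{n+1}{2}\,.
\end{equation}

To treat the two recursions together, we fix $\delta\in\{0,1\}$ and put
$N:=n+\delta$.

\begin{definition}\label{D:count}
Draw $\Delta_n$ as the set of boxes $(p,q)$ with $1\leq p$ and
$p+\delta\leq q\leq N$, where $p$ is the row, counted from the bottom, and $q$
is the column. Draw a strict partition $\lambda\subset\Delta_n$ by taking the
top $\lambda_k$ boxes of column $N+1-k$, for each $k$. For
$\alpha\subset r\times(N-r)$, let $\langle\lambda\rangle_\alpha$ be the number
of boxes $(p,q)$ of $\lambda$ with $p,q\notin I_N(\alpha)$. As in~\cite{PS06},
this number is written $[\lambda]_\alpha$ when $\delta=0$ and
$\{\lambda\}_\alpha$ when $\delta=1$.
\end{definition}

In the language of~\cite{PS06}, row $k$ and column $k$ are those issuing from
the $k$th inner corner of the staircase when $\delta=0$, and from the $k$th
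outer corner when $\delta=1$.

\begin{example}
To compare conventions, take the data $n=8$, $r=4$, $\lambda=8643$, and
$\alpha=4220$ from~\cite{PS06}. For $\delta=0$ we delete the indices $1,4,5,8$,
leaving rows $2,3,6,7$ of column $7$ and rows $3,6$ of column $6$. Thus
$[\lambda]_\alpha=6$. For $\delta=1$ we delete $2,5,6,9$, leaving rows $3,4,7$
of column $8$ and rows $3,4$ of column $7$. Thus $\{\lambda\}_\alpha=5$.
\end{example}

\begin{theorem}[Horn recursion: Purbhoo-Sottile~\cite{PS06,PS08}]\label{T:main}
For strict partitions $\lambda,\mu,\nu\subset\Delta_n$, each of the following
conditions is equivalent to feasibility.
\begin{enumerate}
\item Equation~\eqref{E:homog} holds, and
\[
   [\lambda]_\alpha+[\mu]_\beta+[\nu]_\gamma\ \leq\ \binom{n+1-r}{2}
\]
whenever $0<r<n$ and $\alpha,\beta,\gamma\subset r\times(n-r)$ is feasible.
\item Equation~\eqref{E:homog} holds, and
\[
   \{\lambda\}_\alpha+\{\mu\}_\beta+\{\nu\}_\gamma\ \leq\ \binom{n+1-r}{2}
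\]
whenever $0<r<n+1$, $r$ is even, and
$\alpha,\beta,\gamma\subset r\times(n+1-r)$ is feasible.
\end{enumerate}
\end{theorem}

\section{Symmetric and anti-symmetric matrices}\label{S:matrices}

Let $M$ be the space of complex $N\times N$ matrices $a$ with
$a^\T=(-1)^\delta a$. The entries $a_{pq}$ at the boxes of $\Delta_n$ are
coordinates on $M$, and the form $\tr(ab)$ is non-degenerate on $M$. For a
subspace $A\subset M$ and $g\in G:=GL(N,\C)$, write $A^g:=g^\T\! A g$. For a
subspace $R\subset\C^N$ of dimension $r$, set
\[
   M_R\ :=\ \{a\in M\mid aR=0\}\,.
\]
This is the space of symmetric or alternating forms on $\C^N/R$, so
$\dim M_R=\binom{n+1-r}{2}$.

The following lemma is the main step. It concerns arbitrary subspaces of $M$.

\begin{lemma}\label{L:key}
Let $A_1,A_2,A_3$ be subspaces of $M$, and let $\varphi\colon G^3\to M$ be a
polynomial map such that $\varphi(g_1,g_2,g_3)$ is always orthogonal to each
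$A_i^{g_i}$. Fix $g\in G^3$ at which the matrix $\varphi(g)$ has the largest
rank, let $R$ be its column space, and put $B_i:=A_i^{g_i}$. Then the images of
$B_1,B_2,B_3$ in $M/M_R$ are independent.
\end{lemma}

\begin{proof}
Suppose that $b_i\in B_i$ and $b:=b_1+b_2+b_3\in M_R$. By symmetry, it is
enough to show that $b_1\in M_R$. Take any $N\times N$ matrix $\xi$, and for
small $t$ write
\[
   \varphi_t\ :=\ \varphi\bigl(g_1(1+t\xi),\,g_2,\,g_3\bigr)
   \ =\ \varphi_0+t\psi+O(t^2)\,.
\]

First, $\tr(b\psi)=0$. This is the usual computation of the tangent space to
the matrices of rank $r=\dim R$. Choose $U,V\in G$ with
$U\varphi_0V=\left(\begin{smallmatrix}1_r&0\\0&0\end{smallmatrix}\right)$. The
minors of $U\varphi_tV$ of size $r+1$ which border the block $1_r$ vanish, and
their coefficients of $t$ are the entries of the lower right block of
$U\psi V$. So that block is zero. On the other hand $b\varphi_0=0$ and, by
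transposition, $\varphi_0b=0$, so $V^{-1}bU^{-1}$ is supported in that block.
Hence $\tr(b\psi)=\tr(V^{-1}bU^{-1}\cdot U\psi V)=0$.

Since $B_2$ and $B_3$ have not moved, $\tr(b_2\psi)=\tr(b_3\psi)=0$. Therefore
$\tr(b_1\psi)=0$. Now the coefficient of $t$ in the identity
$\tr\bigl((1+t\xi)^\T b_1(1+t\xi)\,\varphi_t\bigr)=0$ is
\[
   0\ =\ \tr(b_1\psi)+\tr(\xi^\T b_1\varphi_0)+\tr(b_1\xi\varphi_0)
    \ =\ 2\tr(\xi^\T b_1\varphi_0)\,,
\]
where we used $(b_1\varphi_0)^\T=\varphi_0b_1$. As $\xi$ is arbitrary,
$b_1\varphi_0=0$. That is, $b_1\in M_R$.
\end{proof}

We next express the numbers $\langle\lambda\rangle_\alpha$ as dimensions.

\begin{definition}\label{D:A}
Let $\lambda\subset\Delta_n$ be strict. Give $m\in\{1,\dotsc,N\}$ a plus sign
if $m-\delta$ is a part of $\lambda$ and a minus sign otherwise, except that
when $\delta=1$ the sign of $1$ is chosen to make the number of minus signs
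even. List the resulting integers as $j_1<\dotsb<j_N$, and set
\[
   A_\lambda\ :=\ \{a\in M\mid a_{pq}=0\mbox{ whenever }j_p+j_q<0\}\,.
\]
\end{definition}

The sum $j_p+j_q$ is never zero. At a box $(p,q)$ of $\Delta_n$ it can be
positive only if $j_q>0$. In that case exactly $j_q$ terms of the list lie in
the interval $(-j_q,j_q]$, so the sum is positive at just the top $j_q-\delta$
boxes of column $q$. Since $j_{N+1-k}=\lambda_k+\delta$ for each part
$\lambda_k$, we see that $A_\lambda$ is the coordinate subspace given by the
boxes of $\lambda$. In particular, $\dim A_\lambda=|\lambda|$.

For $\alpha\subset r\times(N-r)$, let $E_\alpha\subset\C^N$ be the coordinate
subspace indexed by $I_N(\alpha)$. Its orbit under the upper triangular
matrices in $G$ is the \emph{Schubert cell} $\Omega_\alpha$, of codimension
$|\alpha|$ in the Grassmannian $Gr(r,N)$. These cells partition $Gr(r,N)$.

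\begin{lemma}\label{L:count}
If $g\in G$ and $gR\in\Omega_\alpha$, then
$\dim(A_\lambda^g\cap M_R)=\langle\lambda\rangle_\alpha$. If
$\alpha\subset\alpha'$, then
$\langle\lambda\rangle_\alpha\leq\langle\lambda\rangle_{\alpha'}$.
\end{lemma}

\begin{proof}
Write $gR=uE_\alpha$ with $u$ upper triangular. The $(p,q)$ entry of $u^\T au$
involves only the $a_{kl}$ with $k\leq p$ and $l\leq q$, so
$A_\lambda^u=A_\lambda$. Also, $g^\T ag\in M_R$ if and only if
$u^\T au\in M_{E_\alpha}$. The required dimension is thus that of
$A_\lambda\cap M_{E_\alpha}$. This is $\langle\lambda\rangle_\alpha$, because
$M_{E_\alpha}$ is defined by the vanishing of the rows and columns indexed by
$I_N(\alpha)$. For the second claim, $\Omega_{\alpha'}$ lies in the closure of
$\Omega_\alpha$, and $\dim(A_\lambda\cap M_R)$ is upper semicontinuous in $R$.
\end{proof}

\section{The geometry of feasibility}\label{S:geometry}

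This section is standard. We use Kleiman's theorem~\cite{Kl74} in the following
form (see~\cite[Proposition~3]{BK06}). In a complex flag variety, general
translates of Schubert cells meet transversally, and they have a common point
if and only if the product of their Schubert classes is non-zero. If their
codimensions add up to the dimension of the variety, then the number of common
points is the degree of this product.

\subsection{The classical Grassmannian}\label{S:classical}
Let $\sigma_\alpha$ be the class of the closure of $\Omega_\alpha$, and let
$\kappa^c$ be the partition complementary to $\kappa$ in $r\times(N-r)$. Recall
from~\cite[\S9.4]{Fu97} that
$\sigma_\beta\sigma_\gamma=\sum_\kappa a_{\kappa^c,\beta,\gamma}\,\sigma_\kappa$,
that $a_{\alpha,\beta,\gamma}$ is the coefficient of the point class in
$\sigma_\alpha\sigma_\beta\sigma_\gamma$, and that
$\sigma_\alpha\sigma_\kappa\neq0$ only if $\alpha\subset\kappa^c$. Expanding
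$\sigma_\beta\sigma_\gamma$, we obtain:
\begin{equation}\label{E:enlarge}
  \mbox{if $\sigma_\alpha\sigma_\beta\sigma_\gamma\neq0$, then
  $\alpha',\beta,\gamma$ is feasible for some $\alpha'\supset\alpha$.}
\end{equation}

\subsection{The Lagrangian and orthogonal Grassmannians}
Give $\C^{2N}$ the ordered basis $f_N,\dotsc,f_1,f_{-1},\dotsc,f_{-N}$ and a
bilinear form $\omega$, alternating if $\delta=0$ and symmetric if $\delta=1$,
with $\omega(f_k,f_l)\neq0$ exactly when $k+l=0$. Let $\Gamma$ be the
corresponding group $Sp(2N,\C)$ or $SO(2N,\C)$. The $\Gamma$-orbit $X$ of the
span of $f_1,\dotsc,f_N$ is the Lagrangian Grassmannian $LG(n)$ or the
orthogonal Grassmannian $OG(n{+}1)$.

With the notation of Definition~\ref{D:A}, let $H_\lambda\in X$ be the span of
$f_{j_1},\dotsc,f_{j_N}$. Its orbit under the Borel subgroup of upper
triangular elements of $\Gamma$ is the Schubert cell $X_\lambda$, of
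codimension $|\lambda|$. Pragacz's theorem~\cite[\S6]{Pr91} states that there
is a ring homomorphism to $H^*(X)$ which sends $Q_\lambda$ (if $\delta=0$) or
$P_\lambda$ (if $\delta=1$) to the class of the closure of $X_\lambda$ when
$\lambda\subset\Delta_n$, and to zero otherwise. So a triple
satisfying~\eqref{E:homog} is feasible if and only if general translates of
$X_\lambda,X_\mu,X_\nu$ meet.

\begin{proposition}\label{P:criterion}
A triple $\lambda,\mu,\nu$ satisfying~\eqref{E:homog} is feasible if and only
if $M=A_\lambda^{g_1}\oplus A_\mu^{g_2}\oplus A_\nu^{g_3}$ for some, and hence
for general, $g\in G^3$.
\end{proposition}

\begin{proof}
A basis $h_1,\dotsc,h_N$ of $H\in X$ identifies $T_HX$ with $M$: the tangent
vector generated by $\eta\in\operatorname{Lie}\Gamma$ corresponds to the matrix
with entries $\omega(\eta h_p,h_q)$. The trace form then identifies $T^*_HX$
with $M$. These identifications are $\Gamma$-equivariant, and changes of basis
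act on $T^*_HX$ by the maps $a\mapsto g^\T ag$, for $g\in G$.

If $\eta$ is upper triangular, then $\eta f_k$ is a combination of the $f_l$
with $l\geq k$, so $\omega(\eta f_{j_p},f_{j_q})=0$ when $j_p+j_q>0$. Thus, in
the basis $f_{j_1},\dotsc,f_{j_N}$, the conormal space to $X_\lambda$ at
$H_\lambda$ contains $A_\lambda$. The two are equal, as both have dimension
$|\lambda|$.

Now fix $H$ and a basis of $H$. Since $X_\lambda$ is an orbit of a subgroup,
its translates through $H$ are those by elements of $\Gamma$ carrying
$H_\lambda$ to $H$. The stabilizer of $H$ induces all of $GL(H)$, so the
conormal spaces of these translates at $H$ are exactly the $A_\lambda^g$ for
$g\in G$. The condition in the proposition therefore says that some translates
of the three cells meet transversally at $H$.

If the triple is feasible, then Kleiman's theorem provides a point of
transverse intersection, which we may move to $H$. Conversely, a transverse
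intersection persists under small changes of the translates, by the implicit
function theorem. A non-empty Euclidean open subset of $\Gamma^3$ is Zariski
dense, so general translates meet.
\end{proof}

\section{Proof of the recursion}\label{S:proof}

We prove Theorem~\ref{T:main}, taking $\delta=0$ for (1) and $\delta=1$ for
(2). We may assume~\eqref{E:homog}. For $g\in G^3$, write $B_1,B_2,B_3$ for
$A_\lambda^{g_1},A_\mu^{g_2},A_\nu^{g_3}$, so that $\sum_i\dim B_i=\dim M$.

\subsection{Necessity}\label{S:necessity}
Suppose that $\lambda,\mu,\nu$ and $\alpha,\beta,\gamma\subset r\times(N-r)$
are both feasible. For general $g$ we have $M=B_1\oplus B_2\oplus B_3$, and
there is a subspace
\begin{equation}\label{E:R}
   R\ \in\ g_1^{-1}\Omega_\alpha\cap g_2^{-1}\Omega_\beta\cap
           g_3^{-1}\Omega_\gamma\,.
\end{equation}
By Lemma~\ref{L:count}, whatever the parity of $r$,
\[
   \langle\lambda\rangle_\alpha+\langle\mu\rangle_\beta+\langle\nu\rangle_\gamma
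   \ =\ \sum_i\dim(B_i\cap M_R)\ \leq\ \dim M_R\ =\ \binom{n+1-r}{2}\,.
\]

\subsection{Sufficiency}
Suppose that $\lambda,\mu,\nu$ is not feasible. After choosing bases of
$A_\lambda,A_\mu,A_\nu$, the condition
\begin{equation}\label{E:system}
   \varphi\ \perp\ B_1+B_2+B_3
\end{equation}
is a square system of linear equations for $\varphi\in M$, whose coefficients
are polynomials in $g$. Its determinant vanishes identically, by
Proposition~\ref{P:criterion}. It therefore has a non-zero solution over the
field of rational functions of $g$. Clearing denominators gives a non-zero
polynomial solution $\varphi\colon G^3\to M$. Let $r>0$ be the largest rank of
its values. If $\delta=1$, these are anti-symmetric, so $r$ is even.

Choose $g$ general, so that $\varphi(g)$ has rank $r$ and Kleiman's theorem
applies to the translates by $g_1^{-1},g_2^{-1},g_3^{-1}$ of every triple of
cells in $Gr(r,N)$. Let $R$ be the column space of $\varphi(g)$. By
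Lemma~\ref{L:key}, the images of the $B_i$ in $M/M_R$ are independent. They do
not span, since $\varphi(g)\neq0$ is orthogonal to $M_R$ and to each $B_i$.
Hence
\[
   \sum_i\bigl(\dim B_i-\dim(B_i\cap M_R)\bigr)\ <\ \dim M-\dim M_R\,,
\]
that is, $\sum_i\dim(B_i\cap M_R)>\dim M_R$. In particular $M_R\neq0$, so
$r<N$. Define $\alpha,\beta,\gamma$ by~\eqref{E:R}. Lemma~\ref{L:count} gives
\[
   \langle\lambda\rangle_\alpha+\langle\mu\rangle_\beta+\langle\nu\rangle_\gamma
   \ >\ \binom{n+1-r}{2}\,.
\]
As the general translates in~\eqref{E:R} meet,
$\sigma_\alpha\sigma_\beta\sigma_\gamma\neq0$. By~\eqref{E:enlarge} we may
enlarge $\alpha$ to make $\alpha,\beta,\gamma$ feasible, and by
Lemma~\ref{L:count} this does not decrease the left side. So one of the
inequalities of Theorem~\ref{T:main} fails. \qed

\begin{example}
Let $\delta=0$, $n=3$, $\lambda=\mu=(3)$, and $\nu=\emptyset$. If
$v_i\in\C^3$ is the last row of $g_i$, written as a column,
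then~\eqref{E:system} reads $\varphi v_1=\varphi v_2=0$. A solution is
$\varphi=ww^\T$, where $w$ is the cross product of $v_1$ and $v_2$. Then $r=1$
and $R=\C w$, which gives $\alpha=\beta=(1)$ and $\gamma=\emptyset$. The
inequality that fails is $2+2+0\leq3$.
\end{example}

\section{Remarks on the inequalities}

Purbhoo and Sottile ask in~\cite{PS08} for an irredundant subset of their
inequalities. Lemma~\ref{L:key} gives a first reduction, although we do not
claim that the result is irredundant. The use of a unique extremal subspace
follows Belkale's treatment of the classical Horn inequalities~\cite{Be01}.

\begin{theorem}[Coefficient one suffices]
In condition {\rm(1)} of Theorem~\ref{T:main}, it is enough to take the triples
with $a_{\alpha,\beta,\gamma}=1$. The same holds for condition {\rm(2)},
provided that odd values of $r$ are also allowed.
\end{theorem}

\begin{proof}
Necessity was shown in Section~\ref{S:necessity}. Suppose that
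$\lambda,\mu,\nu$ satisfies~\eqref{E:homog} and is not feasible. Let
$\varphi_1,\dotsc,\varphi_d$ be polynomial solutions of~\eqref{E:system} which
form a basis of its solutions over the field of rational functions, so that
$d>0$. For general $g$, the $\varphi_k(g)$ form a basis for the orthogonal
complement of $W:=B_1+B_2+B_3$, each has its largest rank, and Kleiman's
theorem applies in every $Gr(r,N)$. For $R\subset\C^N$, put
$e(R):=\sum_i\dim(B_i\cap M_R)-\dim M_R$. Then
\[
  \dim M-e(R)\ =\ \dim M_R+\sum_i\dim\frac{B_i+M_R}{M_R}
  \ \geq\ \dim(W+M_R)\ \geq\ \dim M-d\,.
\]
So $e(R)\leq d$, with equality exactly when the $B_i$ are independent modulo
$M_R$ and $M_R\subset W$. Call such an $R$ \emph{extremal}.

Independence modulo $M_R$ and modulo $M_{R'}$ implies independence modulo
$M_R\cap M_{R'}=M_{R+R'}$. Thus sums of extremal subspaces are extremal. The
sum $R_0$ of the column spaces of the $\varphi_k(g)$ is extremal: independence
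follows in the same way from Lemma~\ref{L:key}, and $M_{R_0}\subset W$ because
$M_{R_0}$ is orthogonal to every $\varphi_k(g)$. Hence there is an extremal
subspace $R$ containing all the others. Its dimension $r$ satisfies $0<r<N$,
since $e(0)=e(\C^N)=0$.

Define $\alpha,\beta,\gamma$ by~\eqref{E:R}. By Lemma~\ref{L:count}, every
point of that intersection is extremal, and so equals $R$. The intersection is
transverse and is a single point, so $a_{\alpha,\beta,\gamma}=1$. The
corresponding inequality fails by $e(R)=d>0$.
\end{proof}

\end{document}
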